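# Floquet Engineering at Large Coordination Number: Dimension-Independent Heating Bounds for the Periodically Driven Fermi-Hubbard Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a static effective Hamiltonian governs the periodically driven Fermi-Hubbard model once the driving frequency $\Omega$ is large compared with $|U|+\sqrt z\,J$, where $z$ is the coordination number. Previous theorems require $\Omega\gg zJ$ and give no information in the limit on which dynamical mean-field theory is based. For off-resonant driving, the heating rate per site is at most a power of $\Omega$ times $\exp[-\Omega/\pi(|U|+2\sqrt zJ)]$, for every initial state and driving amplitude. For near-resonant driving, a bound of the same form holds with the detuning in place of $U$. We also control the evolution of the double occupation. At the level of linear response, we show that the exponential law and its scale cannot be improved uniformly in $z$.

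---

Periodic driving gives access to lattice Hamiltonians that are hard to build statically. Since an interacting system absorbs energy from the drive, such a static description has a limited range of validity. Sandholzer *et al.* charted this range for the Fermi-Hubbard model by comparing an optical lattice experiment with nonequilibrium dynamical mean-field theory (DMFT) [1]. The description worked at frequencies well above the interaction $U$ and the bandwidth $W$, and failed near $U+W$. Other DMFT studies found long-lived prethermal states at strong coupling [2,3]. DMFT, however, rests on the limit $z\to\infty$ with $\sqrt zJ$ fixed [4,5], in which the hypercubic bandwidth $W=2zJ$ diverges. Here we show that the static description survives this limit, and we identify the frequency scale that controls it.

Exponentially slow heating has been proved for lattice systems with bounded local terms [6–9], and recent work on prethermalization uses the same type of local norm [10]. These theorems compare the frequency with the sum $g$ of the norms of all terms that touch one site. For two-site terms and period $T$, the rate of Ref. [6] is $32g^22^{-n_0}$ with $n_0=\lfloor 1/(16gT)-1\rfloor$. In the Hubbard model $g\ge2zJ$, so the exponential suppression is lost in the DMFT limit. For spins the factor $z$ is real, since $z$ aligned neighbors produce a field $zJ$. Fermion operators on different sites anticommute and cannot add up in this way. The difficulty is to retain this cancellation at all orders, once the operators have become many-body objects.

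We do so by estimating norms and anticommutators together. The recursion for the anticommutators is a power-series version of one used by Wang and Hazzard for Lieb-Robinson bounds [11], and the passage from nested commutators to heating follows the strategy of Refs. [6,7]. The new step is to feed the anticommutators back into the norms. All proofs are in the Supplemental material.

We set $\hbar=1$ and consider, on $N$ sites,

$$
H(t)=\sum_{i\ne j,\sigma}h_{ij}(t)\,c^\dagger_{i\sigma}c_{j\sigma}+U\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right).\tag{1}
$$

The matrix $h(t)$ is Hermitian, piecewise continuous and periodic with period $T=2\pi/\Omega$. In the co-moving frame, the shaken lattice of Ref. [1] has $h_{ij}=-J_{ij}\exp[iK_0\sin(\Omega t)(x_i-x_j)/d_x]$, with dimensionless amplitude $K_0$ and bond length $d_x$.

The lattice enters only through one number. Let $A_{ij}=\sup_t|h_{ij}(t)|$, and let $J_*>0$ satisfy

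$$
(A^{2m})_{ii}\le (m!)^2J_*^{2m}\qquad\text{for all } i\text{ and } m\ge1.\tag{2}
$$

One may take $J_*=\sqrt zJ$ on hypercubic and Bethe lattices. On any subgraph of $\mathbb Z^d$ with tunneling $J_\mu$ along axis $\mu$, including the brick wall lattice, one may take $J_*^2=2\sum_\mu J_\mu^2$. The value of $J_*$ does not depend on $K_0$.

For off-resonant driving the relevant energy is

$$
\Lambda=|U|+2J_*.\tag{3}
$$

With $L(t)=i[H(t),\,\cdot\,]$, we prove the operator-norm bound

$$
\|L(t_1)\cdots L(t_n)\gamma\|\le(2n-1)!!\,(\Lambda/2)^n\tag{4}
$$

for every on-site Majorana operator $\gamma$ and all times $t_1,\dots,t_n$. Adding up the norms of individual terms would give this bound with $zJ$ in place of $\sqrt zJ$.

Equation (4) controls the Floquet-Magnus expansion. Assume

$$
\nu=\frac{\Omega}{\pi\Lambda}\ge2,
$$

and let $H_F$ be the sum of the first $\lfloor\nu\rfloor-1$ terms. The first term is the period average $H_{\rm eff}$. For the shaken lattice it is the Hubbard Hamiltonian with $J_x$ replaced by $J_x\mathcal J_0(K_0)$, Eq. (2) of Ref. [1]. Let $\tau$ denote the exact Heisenberg evolution over one period. Our main result is that, at all times $t=kT$,

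$$
\frac{\|H_F-H_{\rm eff}\|}{N}\le\frac{3\Lambda}{2\nu},\qquad
\frac{\|\tau^k(H_F)-H_F\|}{N}\le32\,\Lambda^2t\,\nu^{3/2}e^{-\nu}.\tag{5}
$$

Hence, for every initial state, including any state prepared by a ramp,

$$
\frac1N\left|\langle H_{\rm eff}\rangle_t-\langle H_{\rm eff}\rangle_0\right|\le\frac{3\Lambda}{\nu}+32\,\Lambda^2t\,\nu^{3/2}e^{-\nu}.\tag{6}
$$

The bounds contain neither $z$ nor $N$. In high dimension they apply even when $\Omega$ is much smaller than the bandwidth $W$.

The quantity measured in Ref. [1] is the double occupation, a sum of the operators $D_i=n_{i\uparrow}n_{i\downarrow}$. Let $\tau_F$ be the evolution over one period under $H_F$. There are numerical constants $c,C>0$ such that

$$
\|\tau^k(D_i)-\tau_F^k(D_i)\|\le Ck\exp\!\left(-c\,\nu\,e^{-26\Lambda t}\right).\tag{7}
$$

At any fixed time the error is therefore exponentially small in the frequency, uniformly in $z$. For nearest-neighbor hopping on a subgraph of $\mathbb Z^d$ we also obtain

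$$
\|\tau^k(D_i)-\tau_F^k(D_i)\|\le C_d\,k\,(\nu+\Lambda t)^d\,e^{-c\nu},\tag{8}
$$

where only the prefactor $C_d$ depends on $d$. This is an estimate of the type proved in Ref. [8], with an exponent that is larger by a factor of order $\sqrt z$ when hopping dominates.

We next ask whether absorption can be weaker than these bounds allow. Take the hypercubic lattice with $U\neq0$, shaken along the body diagonal, and let $S$ be the spectral measure of the current per site at infinite temperature. To leading order in $K_0$ and in the inverse temperature $\beta$, the golden-rule power absorbed per site is $\frac\pi2\beta K_0^2\Omega^2S(\Omega)$. We show that

$$
c\,J_*^2\,e^{-C\Omega/J_*}\le S(|\omega|\ge\Omega)\le C\,J_*^2\,e^{-c\Omega/J_*},\tag{9}
$$

with positive constants that depend only on $|U|/J_*$. The upper bound holds for all $d$, and the lower bound for $d\ge C(1+\Omega/J_*)$. In the DMFT limit, the absorption spectrum thus has an exponential tail on the scale $J_*$. The lower bound uses the tree-counting approach to operator growth developed for spins [12–15].

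For near-resonant driving, write $U=\ell\Omega+\delta$ with an integer $\ell$. In the frame rotating with $\ell\Omega\sum_iD_i$ [16], and up to conserved terms, the Hamiltonian is

$$
H(t)=\sum_{i\ne j,\sigma}h_{ij}(t)\,\tilde c^\dagger_{i\sigma}\tilde c_{j\sigma}+\delta\sum_i\left(n_{i\uparrow}-\tfrac12\right)\left(n_{i\downarrow}-\tfrac12\right),\qquad
\tilde c_{i\sigma}=c_{i\sigma}e^{-i\ell\Omega t\,n_{i\bar\sigma}}.\tag{10}
$$

For $\ell=1$, its period average is the model with density-dependent hopping in Eq. (3) of Ref. [1]. Equations (4)–(8) hold for the Hamiltonian (10) with

$$
\Lambda=|\delta|+16J_*,\tag{11}
$$

however large $U$ is.

This has two direct consequences. First, the kinetic part of $H_{\rm eff}$ has norm at most $NJ_*$. By Eq. (6), a drive with $J_*\ll|\delta|\ll\Omega$ changes the number of double occupations per site by only $O(J_*/|\delta|+1/\nu)$ for an exponentially long time. Second, one may take an undriven system with $U\gg J_*$ and set $\Omega=U$. The part of the kinetic energy that preserves double occupations is then nearly conserved for a time of order $e^{U/16\pi J_*}$, up to a power. The slow conversion of double occupations into kinetic energy, seen in DMFT simulations [17], thus holds uniformly in $z$.

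In summary, the frequency that Floquet engineering in the Hubbard model must exceed is set by the interaction, or the detuning, and by $\sqrt zJ$. The resulting bounds hold in finite dimensions and pass unchanged to the limit of infinite coordination.

The results have limits. The constants are not good enough to certify the experiment of Ref. [1], where $\nu\approx1.3$ at 5 kHz, and the trap and higher bands are not included. Equation (7) is informative only up to $\Lambda t$ of order $\ln\nu$, and optimality is established only in linear response. We make no claim about the accuracy of DMFT at finite $z$.

---

# Supplemental material

## I. Commutator bounds

### A. Model

For power series, $f\preceq g$ means that every coefficient of $f$ is at most the corresponding coefficient of $g$. We write $[s^n]f$ or $f_n$ for the coefficient of $s^n$. In terms of the unit vector $e_i$ of site $i$, Eq. (2) reads $\|A^me_i\|_2\le m!\,J_*^m$.

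We first verify Eq. (2) for the lattices in the main text. On a line, or on an even ring of length at least four, at most half of the walks of length $2m$ are closed, and no walk of odd length is closed. For subgraphs of $\mathbb Z^d$ or of an even torus this gives

$$
(e^{sA})_{ii}\preceq\prod_\mu\cosh^2(sJ_\mu)\preceq\exp\Big(s^2\sum_\mu J_\mu^2\Big).
$$

Hence $(A^{2m})_{ii}\le(2m-1)!!\,(2\sum_\mu J_\mu^2)^m$, and $(2m-1)!!\le(m!)^2$.

Since $2^{m-1}\le m!$, Eq. (2) also holds whenever $\|Ae_i\|_2\le J_*$ and $\|A\|\le2J_*$. This covers trees of degree at most $z$, with $J_*=\sqrt zJ$. It also covers the off-resonant lattice of Ref. [1], with $J_*^2=J_x^2+2J_y^2+2J_z^2$, for which $\Lambda/2\pi\approx1.2$ kHz.

The Majorana operators are $\gamma_{i\sigma}(\alpha)=e^{-i\alpha}c_{i\sigma}+e^{i\alpha}c^\dagger_{i\sigma}$. They are Hermitian, square to one, and satisfy

$$
n_{i\sigma}-\tfrac12=\tfrac i2\gamma_{i\sigma}(0)\gamma_{i\sigma}(\tfrac\pi2).
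$$

With $b_\sigma=\sum_jh_{ij}c_{j\sigma}$, the hopping terms that involve site $i$ are

$$
\sum_\sigma\left(c^\dagger_{i\sigma}b_\sigma+b_\sigma^\dagger c_{i\sigma}\right)=\frac i2\sum_{a=1}^4\gamma_i^a\,\phi_i^a.\tag{S1}
$$

Here the $\gamma_i^a$ are $\gamma_{i\sigma}(0)$ and $\gamma_{i\sigma}(\pi/2)$. The corresponding $\phi_i^a$ are $-i(b_\sigma-b_\sigma^\dagger)$ and $-(b_\sigma+b_\sigma^\dagger)$. Each $\phi_i^a$ is a sum over $j$ of $|h_{ij}|$ times a Majorana operator on site $j$. The same identities hold with $\tilde c$ in place of $c$.

### B. Single-site recursion

Fix on every site a set of *letters*. These are on-site operators of definite fermion parity and norm at most one. A *field* at site $i$ is an operator $\phi=\sum_ja_jo_j$, where $a_j$ is real, $|a_j|\le A_{ij}$, and $o_j$ is a Hermitian odd letter on site $j$.

Fix also a family of maps $L=i[H,\cdot\,]$ with $H$ even and Hermitian. A *word* $w$ of length $n$ is a product of $n$ maps from this family.

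We assume that, for every $L$ and every letter $x$ on site $i$, the operator $Lx$ is a linear combination of ordered products of letters on $i$ and fields at $i$. Let the moduli of the coefficients of the products with $p$ letters and $q$ fields sum to at most $P_{pq}$, and put $P(F,\Phi)=\sum P_{pq}F^p\Phi^q$.

**Lemma.** Let $F(s)$ and $\Phi(s)$ be power series with nonnegative coefficients and $F(0)=1$. Define

$$
Z=\exp\int_0^s\partial_FP(F,\Phi),\qquad\theta=\int_0^s\partial_\Phi P(F,\Phi).
$$

Suppose that

$$
P(F,\Phi)\preceq F',\qquad J_*Z\,(1-J_*\theta)^{-2}\preceq\Phi.\tag{S2}
$$

Then every letter $x$, field $\phi$ and word $w$ of length $n$ satisfy

$$
\|wx\|\le n!\,F_n,\qquad\|w\phi\|\le n!\,\Phi_n.
$$

*Proof.* Let $[\cdot,\cdot\}$ denote the graded commutator. Taking suprema over words $w,w'$ of lengths $n,m$ and over letters and fields, define

$$
f_n=\sup\frac{\|wx\|}{n!},\qquad\varphi_n=\sup\frac{\|w\phi\|}{n!},\qquad g_{nm}(i,j)=\sup\frac{\|[wx_i,w'x_j\}\|}{n!\,m!}.
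$$

In the last expression $x_i$ and $x_j$ are letters on sites $i$ and $j$. Thus $f_0\le1$, $g_{00}(i,j)\le2\delta_{ij}$ and $g_{nm}(i,j)=g_{mn}(j,i)$. We derive three inequalities.

Write a word of length $n+1$ as $wL$ and expand $Lx$. The Leibniz rule distributes the $n$ maps in $w$ over the factors of each product, and the number of distributions with given lengths is a multinomial coefficient. Therefore

$$
(n+1)f_{n+1}\le[s^n]P(f,\varphi).\tag{S3}
$$

Now take the graded commutator of the same expansion with $w'x_j$. It acts on one factor at a time. A letter contributes $g(i,j)$, and a field contributes $\sum_{i'}A_{ii'}g(i',j)$. As an entrywise matrix inequality,

$$
(n+1)g_{n+1,m}\le\sum_{k=0}^n[s^{n-k}]\big(\partial_FP(f,\varphi)+\partial_\Phi P(f,\varphi)A\big)\,g_{km}.\tag{S4}
$$

Finally, $w\phi$ is Hermitian and odd, so $\|w\phi\|^2=\frac12\|\{w\phi,w\phi\}\|$. Expanding both fields gives

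$$
\varphi_n^2\le\tfrac12\max_i\,(A\,g_{nn}A)_{ii}.\tag{S5}
$$

This is the step that uses Fermi statistics.

Let $M(s)=Z(s)e^{\theta(s)A}$. Its coefficients $M_n$ are symmetric matrices with nonnegative entries. It satisfies $M(0)=1$ and $M'=(\partial_FP+\partial_\Phi P\,A)M$, with $P$ evaluated at $(F,\Phi)$.

We prove by induction on $n$ that

- $f_k\le F_k$ for $k\le n$,
- $\varphi_k\le\Phi_k$ for $k<n$,
- $g_{km}\le2M_kM_m$ for $k,m\le n$.

The case $n=0$ is clear. Given the claim for $n$, Eqs. (S5), (2) and (S2) yield

$$
\varphi_n\le\max_i\|M_nAe_i\|_2\le[s^n]\,Z\sum_{m\ge0}\frac{\theta^m}{m!}(m+1)!\,J_*^{m+1}=[s^n]\frac{J_*Z}{(1-J_*\theta)^2}\le\Phi_n.
$$

Equations (S3) and (S2) then give $f_{n+1}\le F_{n+1}$. Equation (S4) and the equation for $M$ give $g_{n+1,m}\le2M_{n+1}M_m$ for $m\le n$. By symmetry the same bound holds for $g_{m,n+1}$. A second use of Eq. (S4) gives it for $g_{n+1,n+1}$. ∎

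In both applications we choose

$$
F=(1-\Lambda s)^{-1/2},\qquad F'=\tfrac\Lambda2F^3,\qquad n!\,F_n=(2n-1)!!\,(\Lambda/2)^n.
$$

## II. Off-resonant driving

The letters are the Majorana operators, and $u=|U|/2$. The Heisenberg equation reads

$$
L\gamma_{i\sigma}(\alpha)=\sum_j|h_{ij}|\,\gamma_{j\sigma}\!\left(\alpha+\tfrac\pi2-\arg h_{ij}\right)+U\left(n_{i\bar\sigma}-\tfrac12\right)\gamma_{i\sigma}\!\left(\alpha+\tfrac\pi2\right).
$$

The first term is a field. The second is a product of three letters with a coefficient of modulus $u$. Hence $P=\Phi+uF^3$.

Take $\Lambda=2u+2J_*$ and $\Phi=J_*F^3$. Then $P=F'$, $\theta=s$ and $Z=(1-\Lambda s)^{-3u/\Lambda}$. Since $J_*\le\Lambda$, comparing logarithms shows that $(1-J_*s)^{-2}\preceq(1-\Lambda s)^{-2J_*/\Lambda}$. Therefore

$$
J_*Z(1-J_*s)^{-2}\preceq J_*(1-\Lambda s)^{-(3u+2J_*)/\Lambda}\preceq J_*F^3,
$$

because $3u+2J_*\le3\Lambda/2$. Both conditions (S2) hold, which proves Eq. (4).

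## III. Near-resonant driving

The letters are now all on-site operators of definite parity and norm at most one, and $u=|\delta|/2$. They include the Majorana operators $\tilde\gamma$ built from $\tilde c$.

For a letter $x$ on site $i$ we have $[\tilde\gamma_i^a\phi_i^a,x]=\pm[\tilde\gamma_i^a,x\}\phi_i^a$, and $\frac12[\tilde\gamma_i^a,x\}$ is a letter. By Eq. (S1), the hopping produces four products of a letter and a field, each with a coefficient of modulus one. The on-site term has norm $|\delta|/4$, so it produces a letter with coefficient $u$. Hence $P=uF+4F\Phi$.

Take $\Lambda=2u+16J_*$ and $\Phi=J_*F^2$. Then

$$
P\preceq(u+4J_*)F^3\preceq F',\qquad\partial_FP\preceq(u+4J_*)F^2\preceq F'/F.
$$

The second relation implies $Z\preceq F$.

Moreover, $\theta=8y/\Lambda$, where $y=1-\sqrt{1-\Lambda s}$ has nonnegative coefficients. Since $8J_*/\Lambda\le1/2$,

$$
(1-J_*\theta)^{-2}\preceq\sum_{m\ge0}(m+1)2^{-m}y^m\preceq\frac1{1-y}=F.
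$$

Both conditions (S2) hold, which proves Eq. (4) with the scale (11).

## IV. Effective Hamiltonian

From here on the two regimes are treated together, with $\delta=U$ in the off-resonant case. Note that $\Lambda T=2/\nu$.

By Eq. (S1), $H(t)$ is a sum of $N$ terms. Each consists of $\frac i4\sum_a\gamma_i^a\phi_i^a$, with $\tilde\gamma$ in place of $\gamma$ near resonance, and $\pm\delta/4$ times a product of four Majorana operators. In both regimes $\Phi\preceq J_*F^3$ and $J_*+|\delta|/4\le\Lambda/2$. Since $F^4=(1-\Lambda s)^{-2}$, every word of length $n$ satisfies

$$
\|w\gamma\|\le n!\,\Lambda^n,\qquad\|wH(t)\|\le\frac N2(n+1)!\,\Lambda^{n+1}.\tag{S6}
$$

For an integral of words against a measure, we call the total variation of the measure its *weight*.

### A. Magnus expansion

The Dyson series is $\tau=\sum_k\tau_k$ with

$$
\tau_k=\int_{0<t_1<\dots<t_k<T}L(t_1)\cdots L(t_k).
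$$

The remainder $\rho_k=\tau-\sum_{j<k}\tau_j$ is the same integral, multiplied on the left by the Heisenberg evolution up to $t_1$, which is an isometry. Both have weight $T^k/k!$.

The formal logarithm is $\log\tau=\sum_mG_m$, where [18]

$$
G_m=\int_{[0,T]^m}\mu\,L(t_1)\cdots L(t_m),\qquad\mu=(-1)^b\frac{a!\,b!}{m!}.
$$

Here $a$ and $b$ count the ascents and descents of $(t_1,\dots,t_m)$. Each $G_m$ is a Lie polynomial, so the Dynkin-Specht-Wever theorem gives $G_m=iT[H_m,\cdot\,]$ with

$$
H_m=\frac1{mT}\int_{[0,T]^m}\mu\,L(t_1)\cdots L(t_{m-1})H(t_m).
$$

We use the estimate $\int|\mu|\le2^{1-m}T^m$ [19]. To check it, write $|\mu|=\int_0^1\lambda^a(1-\lambda)^b\,d\lambda$ and average over the $m!$ orderings. The integrand becomes a homogenized Eulerian polynomial divided by $m!$. Its roots are negative and invariant under inversion, so it is largest at $\lambda=1/2$, where it equals $2^{1-m}$.

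Thus $H_m$ has weight at most $(T/2)^{m-1}/m$, and Eq. (S6) gives

$$
\|H_m\|\le\frac{N\Lambda}2(m-1)!\,\nu^{1-m}.
$$

Let $n=\lfloor\nu\rfloor-1$ and $H_F=\sum_{m\le n}H_m$. For $2\le j\le\nu$ we have $j!\,\nu^{-j}\le2\nu^{-2}$, so $\sum_{j=1}^{n-1}j!\,\nu^{-j}\le3/\nu$. This proves the first bound in Eq. (5).

### B. Energy absorption

Replace $H(t)$ by $\lambda H(t)$. For small $\lambda$ the Magnus series of the finite system converges, and $\tau$ leaves $\sum_m\lambda^mH_m$ invariant. Comparing powers of $\lambda$ gives

$$
\sum_{k,m\ge1,\;k+m=p}\tau_kH_m=0\qquad\text{for every }p.
$$

Summing these identities over $p\le n+1$ yields

$$
\tau(H_F)-H_F=\sum_{m=1}^n\rho_{n+2-m}H_m.
$$

Every term consists of words of length $n+1$ acting on the Hamiltonian, followed by an isometry. Put $k=n+2-m$. Equation (S6) and $(n+2)/m\le k+1$ give

$$
\begin{aligned}
\|\tau(H_F)-H_F\|&\le\frac{N\Lambda}2\,\frac{(n+2)!}{\nu^{n+1}}\sum_{m=1}^n\frac{2^k}{k!\,m}\\
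&\le\frac{N\Lambda}2\,\frac{(n+1)!}{\nu^{n+1}}\sum_{k\ge2}\frac{(k+1)2^k}{k!}.
\end{aligned}
$$

The last sum equals $3e^2-5$. With $p=n+1=\lfloor\nu\rfloor$, the bound $p!\le e\sqrt p\,(p/e)^p$ implies $p!\,\nu^{-p}\le e^2\sqrt\nu\,e^{-\nu}$. Dividing by $T=2/(\nu\Lambda)$, we find

$$
\frac{\|\tau(H_F)-H_F\|}{NT}\le\frac{e^2(3e^2-5)}4\Lambda^2\nu^{3/2}e^{-\nu}\le32\,\Lambda^2\nu^{3/2}e^{-\nu}.
$$

Since $\tau$ is an isometry, the errors of successive periods at most add. This proves Eqs. (5) and (6).

### C. Real-time propagation

Let $G=\sum_{m\le n}G_m$, so that $\tau_F=e^G$, and define

$$
\epsilon_k=\sup_\gamma\|(\tau-\tau_F)\tau^k\gamma\|\le2.
$$

A telescoping sum gives $\|\tau^k\gamma-\tau_F^k\gamma\|\le\sum_{j<k}\epsilon_j$. The operator $D_i$ is an average of products of at most four Majorana operators, up to phases. Therefore

$$
\|\tau^k(D_i)-\tau_F^k(D_i)\|\le4\sum_{j<k}\epsilon_j.\tag{S7}
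$$

*Short times.* Put $r=\lfloor\nu/4\rfloor\le n$. Expand $\tau_F$ by iterating $e^{\lambda G}=1+\int_0^\lambda e^{\lambda'G}G\,d\lambda'$. Stop the iteration in each term as soon as its word length exceeds $r$. The terms of length at most $r$ add up to $\tau_0+\dots+\tau_r$.

The remaining terms are words of length $p$, with $r<p\le r+n\le5\nu/4$, followed by isometries. Their weight at length $p$ is at most

$$
T^p\,[\xi^p]\exp\frac{\xi}{1-\xi/2}\le e^6(2T/3)^p,
$$

as one sees by setting $\xi=3/2$. The remainder $\rho_{r+1}$ of $\tau$ obeys the same estimate.

Let $t=kT\le1/(4\Lambda)$. For a word of length $p$, the Dyson series of $\tau^k$ and Eq. (S6) give

$$
\|w\tau^k\gamma\|\le\sum_{j\ge0}(p+j)!\,\Lambda^{p+j}\frac{t^j}{j!}\le p!\,\Lambda^p\left(\tfrac43\right)^{p+1}.
$$

Since $p\le5\nu/4$ and $20<9e$, it follows that

$$
\epsilon_k\le C\sum_{p=r+1}^{r+n}p!\left(\frac{16}{9\nu}\right)^p\le C\sum_{p>r}\sqrt p\left(\frac{20}{9e}\right)^p\le Ce^{-c\nu}.\tag{S8}
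$$

Here $C$ may change from one expression to the next, and we may assume $C\ge1$ and $c\le1/8$.

*Longer times.* We use a discrete form of analytic continuation. Suppose that $\epsilon_k\le\epsilon$ for $kT\le t_0$, where $t_0\ge1/(4\Lambda)$ and $\epsilon\ge e^{-\nu/8}$. We claim that

$$
\epsilon_k\le10\,\epsilon^{1/5}\qquad\text{for }kT\le t_0+\frac1{16\Lambda}.\tag{S9}
$$

The claim is trivial if $\epsilon>1/18$. Otherwise, put

$$
m=\left\lfloor\frac{\ln(1/\epsilon)}{\ln18}\right\rfloor,\qquad q=\left\lfloor\frac\nu{16m}\right\rfloor,\qquad Y=\tau^q.
$$

Then $1\le m\le\nu/16$ and $\frac1{16}\le mq\Lambda T\le\frac18$.

The Dyson series of $(Y-1)^m$ contains only words of length $j\ge m$, with weight at most $(mqT)^j/j!$. Equation (S6) therefore gives $\|(Y-1)^m\gamma\|\le2\cdot8^{-m}$. We also have the polynomial identity

$$
Y^{2m}=\sum_{j<m}\binom{2m}j(Y-1)^j+R(Y)(Y-1)^m,\qquad R(Y)=\sum_{a=0}^m\binom{2m-1-a}{m-1}Y^a.
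$$

The coefficients of $R$ sum to $\binom{2m}m\le4^m$. Applying $(\tau-\tau_F)\tau^k$ to this identity gives

$$
\epsilon_{k+2mq}\le9^m\max_{j<m}\epsilon_{k+jq}+4\cdot2^{-m}.
$$

Every stroboscopic time in $(t_0,t_0+1/(16\Lambda)]$ has the form $(k+2mq)T$ with $k\ge0$ and $(k+(m-1)q)T\le t_0$. For these times the right side is at most $5\cdot2^{-m}\le10\,\epsilon^{1/5}$. This proves Eq. (S9).

Starting from Eq. (S8), at most $16\Lambda t+1$ applications of Eq. (S9) reach time $t$. Since $16\ln5<26$, they give $\epsilon_k\le C\exp(-c\nu e^{-26\Lambda t})$. Equation (7) follows from Eq. (S7).

*Fixed dimension.* The automorphism $\kappa=\tau_F^{-1}\tau$ moves each Majorana operator by at most $\epsilon_0$. Take the $4|X|$ Majorana operators $\gamma_i^a$ of a region $X$, and let $V$ be the average of $\kappa(g)g^{-1}$ over the finite group that they generate. Then $\|V-1\|\le4|X|\epsilon_0$, and $\kappa(O)V=VO$ for every operator $O$ on $X$. Writing $\kappa(O)-O=\kappa(O)(1-V)+(V-1)O$, we obtain

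$$
\|(\tau-\tau_F)O\|\le8|X|\,\epsilon_0\|O\|.
$$

The bond terms of $H(t)$ have norm at most $\Lambda$. By the Lieb-Robinson bound for lattice fermions [20], $\tau^k\gamma$ lies within $C_de^{C_d\Lambda t-R}$ of an operator of norm at most one on the surrounding cube of radius $R$. Choosing $R=\lceil C_d\Lambda t+\nu\rceil$ gives $\epsilon_k\le C_d(\nu+\Lambda t)^de^{-c\nu}$. Equation (8) follows from Eq. (S7).

## V. Analysis of the absorption spectrum

Consider the undriven model on a $d$-dimensional torus of even side length at least four, with $J_*^2=2dJ^2$. Weak shaking along the body diagonal couples to the current

$$
I=-J\sum_{i,\mu,\sigma}\left(ic^\dagger_{i+\mu,\sigma}c_{i\sigma}+{\rm H.c.}\right).
$$

Let $\|O\|_2^2={\rm Tr}\,O^\dagger O/{\rm Tr}\,1$. The moments of $S$ are $m_{2n}=\|L^nI\|_2^2/N$, and $m_0=J_*^2/2$. Products of distinct Majorana operators $\gamma_i^a$, which we call *strings*, are orthonormal in this norm. In this section $c$ and $C$ depend only on $|U|/J_*$.

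### A. Upper bound

An even string fails to commute with exactly those Majorana operators that it contains. For a traceless even operator $O$, this implies

$$
8\|O\|_2^2\le\sum_{i,a}\|[O,\gamma_i^a]\|_2^2\le4N\max_{i,a}\|[O,\gamma_i^a]\|^2.
$$

The map $L_I=i[I,\cdot\,]$ satisfies the hypothesis used in Sec. II, so we may add it to the family of maps. Furthermore,

$$
i[L^nI,\cdot\,]=\sum_k(-1)^k\binom nkL^{n-k}L_IL^k.
$$

Equation (S6) now gives

$$
m_{2n}\le\left[2^n(n+1)!\,\Lambda^{n+1}\right]^2.\tag{S10}
$$

Markov's inequality with $n=\lfloor\Omega/(4\Lambda)\rfloor$ proves the upper bound in Eq. (9).

### B. Lower bound

On one sublattice, relabel $(\gamma(0),\gamma(\pi/2))$ as $(-\gamma^2,\gamma^1)$ for spin up and as $(-\gamma^4,\gamma^3)$ for spin down. On the other, label them $(\gamma^1,\gamma^2)$ and $(\gamma^3,\gamma^4)$. We call the upper index the *flavor*. By Eq. (S1), the terms of $H$ and $I$ are

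$$
H:\quad\pm\tfrac{iJ}2\gamma_i^a\gamma_j^a,\quad\pm\tfrac U4\gamma_i^1\gamma_i^2\gamma_i^3\gamma_i^4,\qquad\qquad I:\quad\pm\tfrac{iJ}2\gamma_i^a\gamma_j^{\bar a},
$$

where the bar exchanges $1\leftrightarrow2$ and $3\leftrightarrow4$.

The operator $L^nI$ is a sum over *histories*. A history is one term of $I$, the seed, followed by $n$ terms of $H$, each of which anticommutes with the string formed so far. A hopping step moves one Majorana operator and contributes a factor of modulus $J$. An interaction step replaces one Majorana operator on a site by the other three, or conversely, and contributes $|U|/2$.

*A family of strings.* Take a complete binary tree of depth $k\ge1$, with $M=2^{k+1}-1$ sites and root $v$. Attach one more site $v'$ to $v$. Embed the resulting $M$ bonds along distinct lattice axes, so that the $M+1$ sites have no other bonds between them.

Start from the seed $\gamma_{v'}^1\gamma_v^2$. On each site of the binary tree, apply the interaction to the incoming Majorana operator. On each internal site, then send two of the three resulting operators to the two children, by a fixed rule that keeps $\gamma_v^1$ on $v$. This takes $n=2M-1$ steps. The resulting string $\Gamma$ has $2M+2$ factors: three on each leaf of the binary tree and one on every other site.

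*All histories of $\Gamma$ use the same steps.* The length of $\Gamma$ requires at least $M$ interaction steps. Connecting its $M+1$ sites requires at least $M$ bonds, and hence at least $M-1$ hopping steps. A history with $n$ steps attains both minima. It therefore uses each bond of the tree once, and every hop leads to a previously untouched site.

Without an interaction step, a site receives one Majorana operator and can at most pass it along one bond. Each site of the binary tree has either three bonds or three final operators. Each thus has exactly one interaction step, and $v'$ has none.

On an internal site, that step must come after the first bond and before the other two. The three bonds and the remaining operator then carry four different flavors at that site. The bond $v'v$ has flavor 1 at $v'$, and flavor 1 remains on $v$, so this bond cannot be a hop. It is the seed. The flavors of all other bonds are then fixed by $\Gamma$, working upward from the leaves.

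*Counting.* The histories of $\Gamma$ are exactly the orderings in which each hop follows the interaction on the parent and precedes the interaction on the child. Steps that are not ordered by this rule involve disjoint Majorana operators and commute. All histories therefore contribute with the same sign.

By the hook-length formula for rooted trees, their number is $n!$ divided by the product of the subtree sizes of the steps. There are $2^{k-j}$ sites at height $j$ above the leaves. Each accounts for at most two steps, with subtree sizes below $2^{j+2}$. Since $\sum_{j\ge0}(j+2)2^{-j}=6$, the product is at most $2^{12\cdot2^k}=8^{n+3}$. The coefficient of $\Gamma$ in $L^nI$ has modulus at least

$$
\frac12\left(\frac{J|U|}2\right)^M\frac{n!}{8^{n+3}}.
$$

For $d\ge2M$ there are $N\prod_{j<M}2(d-j)\ge Nd^M$ embeddings. They give distinct strings, because $\Gamma$ determines $v'$ and the flavor of every bond. Using $dJ^2=J_*^2/2$, we obtain

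$$
m_{2n}\ge\frac14\left(\frac{J_*^2U^2}8\right)^M\frac{(n!)^2}{64^{n+3}}\ge J_*^2\,(c\,nJ_*)^{2n}\tag{S11}
$$

for $n=2^{k+2}-3$ and $d\ge n+1$.

*From moments to the tail.* Put $\omega_n=c\,nJ_*$. Frequencies with $|\omega|\le\omega_n$ contribute at most $m_0\omega_n^{2n}\le m_{2n}/2$ to $m_{2n}$. The Cauchy-Schwarz inequality and Eqs. (S10) and (S11) then give

$$
S(|\omega|>\omega_n)\ge\frac{m_{2n}^2}{4m_{4n}}\ge J_*^2e^{-Cn}.
$$

Consecutive allowed values of $n$ differ by a factor smaller than three. The smallest one with $\omega_n\ge\Omega$ therefore satisfies $n\le C(1+\Omega/J_*)$. This proves the lower bound in Eq. (9). ∎
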